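# A SHORT PROOF OF THE LIMIT THEOREM FOR THE EMPIRICAL PROCESS ON GAUSSIAN SPHERICAL HARMONICS

Claude

*Autonomous unpublished manuscript*

Marinucci and Piccioni (2004) found the weak limit of the empirical process of the harmonic coefficients of a Gaussian field on the sphere when the angular power spectrum is estimated. We give a short proof of their theorem. After centering, the process is a sum of two terms, each equal to five times a conditional expectation of a copy of the process with known spectrum. Jensen's inequality then reduces tightness to the case of independent observations.

**1. Introduction.** Tests of Gaussianity for the cosmic microwave background have to work with a single realization of a field on the sphere, whose power spectrum is unknown. Let $T$ be a real, zero-mean, mean square continuous, isotropic Gaussian field on $S^2$, with expansion in spherical harmonics

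$$T(\theta,\varphi)=\sum_{l\ge1}\sum_{m=-l}^{l}a_{lm}Y_{lm}(\theta,\varphi).$$

The coefficients $a_{lm}$, $1\le m\le l$, are independent, centered, circular complex Gaussian variables. Their variances $C_l=E|a_{lm}|^2$, assumed positive, form the angular power spectrum. Marinucci and Piccioni (2004) normalized each row of this triangular array by an estimate of $C_l$, and proved that the partial sums of the resulting empirical processes converge after a bias correction.

A single row gives the empirical process of uniform spacings, which is well understood [Le Cam (1958), Pyke (1965), Shorack (1972)]. The difficulty is tightness of the sum over a growing number of rows. The original proof, which is the only one we know, truncates each row near its upper endpoint and checks the criterion of Bickel and Wichura (1971). To do so it expands a mixed fourth moment into nine terms, and tracks cancellations in the joint densities of two, three and four spacings.

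We replace these steps by one comparison inequality, Proposition 3.1. The law of half a normalized row is at most five times the law of independent exponential variables. For the whole array this would give a useless factor of order $5^L$. For centered sums, however, a coupling turns it into a factor that does not depend on the number $L$ of rows.

The ingredients have precedents. Le Cam (1958) treated spacings as conditioned exponentials, and Diaconis and Freedman (1987) compared the marginals of the uniform law on a simplex with product laws. Cutting a conditioned sequence into two halves of bounded density is a familiar route to tightness for bridges. Writing a law as a mixture that contains a given minorant is the splitting device of Markov chain theory [Nummelin (1978)]. Bernoulli selectors are combined with Jensen's inequality in a similar way in the comparison principle of Ledoux and Talagrand (1991), Lemma 4.6. Our contribution is to put these devices together for the present process. The computation of means and covariances, and the use of the central limit theorem, follow Marinucci and Piccioni (2004); we include them in full.

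We work in the Skorohod space $D[0,1]^2$. For a function $f$ in this space, put

$$w_\delta(f)=\sup\{|f(\alpha,r)-f(\alpha',r')|:|\alpha-\alpha'|<\delta,\ |r-r'|<\delta\}.$$

We use the usual criterion for convergence to a continuous limit. Suppose that the finite-dimensional distributions of random elements $X_L$ of $D[0,1]^2$ converge to those of a field $X$, and that

$$\lim_{\delta\to0}\limsup_{L\to\infty}P\{w_\delta(X_L)>\varepsilon\}=0\qquad\text{for all }\varepsilon>0.\tag{1}$$

Then $X$ has a continuous version and $X_L\Rightarrow X$ in $D[0,1]^2$ [Neuhaus (1971); see also van der Vaart and Wellner (1996), Section 1.5]. Beyond this criterion we need only textbook tools, chiefly Stirling's bounds, the inequalities of Jensen and Doob, and Lyapunov's central limit theorem.

Section 2 defines the process, computes its first two moments and states the theorem. Section 3 proves the comparison and deduces the theorem, and Section 4 contains some comments. Two elementary lemmas are proved in the Appendix. We write $C$ for absolute constants, not always the same, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Expressions involving $\log(1-\alpha)$ are extended to $\alpha=1$ by taking limits.

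**2. The empirical process with estimated power spectrum.** As in Marinucci and Piccioni (2004), only the coefficients with $1\le m\le l$ are used. Set

$$\eta_{lm}=\frac{|a_{lm}|^2}{C_l},\qquad \widehat C_l=\frac1l\sum_{m=1}^l|a_{lm}|^2,\qquad x_{lm}=\frac{|a_{lm}|^2}{\widehat C_l},$$

and let $t_\alpha=-\log(1-\alpha)$. The $\eta_{lm}$ are independent standard exponential variables, so $P\{\eta_{lm}\le t_\alpha\}=\alpha$. For $\alpha,r\in[0,1]$, the processes with known and with estimated spectrum are

$$G_l(\alpha)=\frac1{\sqrt l}\sum_{m=1}^l\{\mathbb 1(\eta_{lm}\le t_\alpha)-\alpha\},\qquad K_L(\alpha,r)=\frac1{\sqrt L}\sum_{l\le Lr}G_l(\alpha),$$

$$\widehat G_l(\alpha)=\frac1{\sqrt l}\sum_{m=1}^l\{\mathbb 1(x_{lm}\le t_\alpha)-\alpha\},\qquad \widehat K_L(\alpha,r)=\frac1{\sqrt L}\sum_{l\le Lr}\widehat G_l(\alpha).$$

The rows of the array $x=(x_{lm})$ are independent, and $(x_{l1},\dots,x_{ll})/l$ is uniform on the unit simplex. In particular $x_{11}=1$. For $1\le k<l$, any $k$ entries of row $l$ have the scaled Dirichlet density

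$$\frac{(l-1)!}{(l-k-1)!\,l^k}\Big(1-\frac sl\Big)^{l-k-1},\qquad v\in(0,\infty)^k,\quad s=v_1+\dots+v_k<l.\tag{2}$$

Write $q_l(t)=P\{x_{l1}>t\}$. Lower bounds on the coordinates cut a homothetic copy out of the simplex, so for $l\ge2$ and $s,t\ge0$,

$$q_l(t)=(1-t/l)_+^{l-1},\qquad P\{x_{l1}>s,\ x_{l2}>t\}=q_l(s+t).\tag{3}$$

Define

$$\beta_l(t)=l\{e^{-t}-q_l(t)\},\qquad \beta(t)=e^{-t}(t^2/2-t),$$

$$b(\alpha)=\beta(t_\alpha)=(1-\alpha)\log(1-\alpha)+\tfrac12(1-\alpha)\log^2(1-\alpha).$$

LEMMA 2.1. *For $l\ge2$ we have $\sup_{t\ge0}|\beta_l(t)-\beta(t)|\le Cl^{-1}\log^4l$. Consequently,*

$$\sup_{\alpha,r}|E\widehat K_L(\alpha,r)-2\sqrt r\,b(\alpha)|\le C/\sqrt L.$$

PROOF. Uniformly for $t\le2\log l$, Taylor's formula gives

$$(l-1)\log(1-t/l)=-t+\frac{t-t^2/2}{l}+O\Big(\frac{\log^3l}{l^2}\Big).$$

Exponentiating, we get $q_l(t)=e^{-t}-\beta(t)/l+O(l^{-2}\log^4l)$. For $t>2\log l$, both $e^{-t}$ and $q_l(t)\le e^{-t(l-1)/l}$ are at most $C/l^2$, while $|\beta(t)|\le Ce^{-t/2}\le C/l$. This proves the first bound.

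Since $E\widehat G_l(\alpha)=\beta_l(t_\alpha)/\sqrt l$,

$$\sqrt L\,\{E\widehat K_L(\alpha,r)-2\sqrt r\,b(\alpha)\}=\sum_{l\le Lr}\frac{\beta_l(t_\alpha)-\beta(t_\alpha)}{\sqrt l}+b(\alpha)\Big(\sum_{l\le Lr}\frac1{\sqrt l}-2\sqrt{Lr}\Big).$$

The first sum is uniformly bounded because $\beta_1$ and $\beta$ are bounded and $\sum l^{-3/2}\log^4l<\infty$. The last bracket lies in $[-2,0]$, by comparison with an integral. □

Next, let

$$\Gamma(\alpha_1,\alpha_2)=(\alpha_1\wedge\alpha_2)\{1-(\alpha_1\vee\alpha_2)\}-(1-\alpha_1)(1-\alpha_2)\log(1-\alpha_1)\log(1-\alpha_2).$$

LEMMA 2.2. *For all $\alpha_1,\alpha_2,r_1,r_2\in[0,1]$,*

$$\lim_{L\to\infty}\operatorname{Cov}\{\widehat K_L(\alpha_1,r_1),\widehat K_L(\alpha_2,r_2)\}=(r_1\wedge r_2)\,\Gamma(\alpha_1,\alpha_2).$$

PROOF. Both sides vanish if some $\alpha_i=1$. Otherwise let $s=t_{\alpha_1}$ and $t=t_{\alpha_2}$. By exchangeability and (3), for $l\ge2$,

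$$\operatorname{Cov}\{\widehat G_l(\alpha_1),\widehat G_l(\alpha_2)\}=q_l(s\vee t)-q_l(s)q_l(t)+(l-1)\{q_l(s+t)-q_l(s)q_l(t)\}.$$

By Lemma 2.1, $q_l(u)=e^{-u}-\beta(u)/l+o(1/l)$, so this converges to

$$e^{-(s\vee t)}-e^{-s-t}-\beta(s+t)+e^{-s}\beta(t)+e^{-t}\beta(s)=e^{-(s\vee t)}-(1+st)e^{-s-t}=\Gamma(\alpha_1,\alpha_2).$$

The rows are independent, and averaging over $l\le L(r_1\wedge r_2)$ gives the claim. □

Let $K^*$ be the zero-mean Gaussian field with covariance $(r_1\wedge r_2)\Gamma(\alpha_1,\alpha_2)$, called the modified Kiefer–Müller process, and put

$$K_L^*(\alpha,r)=\widehat K_L(\alpha,r)-2\sqrt r\,b(\alpha).$$

THEOREM 2.1 [Marinucci and Piccioni (2004)]. *The fields $K_L^*$ converge weakly to $K^*$ in $D[0,1]^2$ as $L\to\infty$.*

**3. Proof of weak convergence.** By Lemma 2.1, it is enough to study the centered field

$$W_L=\widehat K_L-E\widehat K_L.$$

Call a functional $N$ on $D[0,1]^2$ *admissible* if $N(f)=\sup_j|\lambda_j(f)|$ for countably many $\lambda_j$, each a finite linear combination of values of $f$. The modulus $w_\delta$ is admissible, since by right continuity its supremum may be restricted to rational points.

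PROPOSITION 3.1. *For every admissible $N$, every $L\ge1$ and every $p\ge1$,*

$$\|N(W_L)\|_p\le10\,\|N(K_L)\|_p.$$

PROOF. For $l\ge2$, divide $\{1,\dots,l\}$ into $H_l=\{1,\dots,\lfloor l/2\rfloor\}$ and its complement. Each part has between $1$ and $2l/3$ elements. The first row is constant and contributes nothing to $W_L$. Hence $W_L=W'+W''$, where

$$W'(\alpha,r)=\sum_{2\le l\le Lr}\frac1{\sqrt{Ll}}\sum_{m\in H_l}\big[\mathbb 1(x_{lm}\le t_\alpha)-P\{x_{lm}\le t_\alpha\}\big]$$

and $W''$ is the corresponding sum over the complements.

Let $P_l$ be the law of $(x_{lm})_{m\in H_l}$ and $Q_l$ that of $(\eta_{lm})_{m\in H_l}$. Lemma A.1 gives $P_l\le5Q_l$, so

$$Q_l=\tfrac15P_l+\tfrac45R_l$$

for some probability measure $R_l$.

We build a new triangular array $z$. For each $l\ge2$, toss a coin. With probability $1/5$ set $(z_{lm})_{m\in H_l}=(x_{lm})_{m\in H_l}$, and otherwise draw $(z_{lm})_{m\in H_l}$ from $R_l$. Fill all remaining positions with standard exponential variables. The coins and the new draws are independent of each other and of $x$. Since the rows of $x$ are independent, $z$ has the same law as $\eta$. The field $\widetilde K$ obtained by substituting $z$ for $\eta$ in the definition of $K_L$ is therefore a copy of $K_L$.

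For $m\in H_l$, the variable $E[\mathbb 1(z_{lm}\le t_\alpha)-\alpha\mid x]$ equals $\frac15\mathbb 1(x_{lm}\le t_\alpha)$ plus a constant, and it has mean zero. Thus

$$E[\mathbb 1(z_{lm}\le t_\alpha)-\alpha\mid x]=\tfrac15\big[\mathbb 1(x_{lm}\le t_\alpha)-P\{x_{lm}\le t_\alpha\}\big].$$

At all other positions this conditional expectation is zero. Summing, we obtain

$$W'(\alpha,r)=5\,E[\widetilde K(\alpha,r)\mid x].\tag{4}$$

It follows that $|\lambda_j(W')|\le5E[N(\widetilde K)\mid x]$ almost surely for each $j$. Taking the supremum over $j$ and applying Jensen's inequality gives $\|N(W')\|_p\le5\|N(K_L)\|_p$. The same argument applies to $W''$, and the triangle inequality finishes the proof. □

We shall use the following bound twice. For independent centered variables $\zeta_i$,

$$E\Big(\sum_i\zeta_i\Big)^4\le3\Big(\sum_iE\zeta_i^2\Big)^2+\sum_iE\zeta_i^4.\tag{5}$$

PROPOSITION 3.2. *The finite-dimensional distributions of $W_L$ converge to those of $K^*$.*

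PROOF. Apply Proposition 3.1 with $L=l$ and $N(f)=\sqrt l\,|f(\alpha,1)-f(\alpha,1-1/l)|$. Together with (5), this gives

$$E\{\widehat G_l(\alpha)-E\widehat G_l(\alpha)\}^4\le10^4\,EG_l(\alpha)^4\le4\cdot10^4.$$

Any fixed linear combination $\sum_ic_iW_L(\alpha_i,r_i)$ is therefore a sum of $L$ independent centered variables, one for each row, whose fourth moments add up to $O(1/L)$. By Lemma 2.2, its variance tends to that of $\sum_ic_iK^*(\alpha_i,r_i)$. The claim follows from Lyapunov's theorem (or Chebyshev's inequality, if the limiting variance is zero) and the Cramér–Wold device. □

For a block $B=(a,a']\times(c,c']\subset[0,1]^2$, write $|B|$ for its area, and set

$$f(B)=f(a',c')-f(a,c')-f(a',c)+f(a,c),$$

$$M_B(f)=\sup_{a\le\alpha\le a',\ c\le r\le c'}\big|f\big((a,\alpha]\times(c,r]\big)\big|.$$

PROPOSITION 3.3. *For all $n\ge2$ and $L\ge1$,*

$$E\,w_{1/n}(W_L)^4\le C\Big(\frac1n+\frac nL\Big).$$

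PROOF. By Proposition 3.1, it suffices to prove the bound for $K_L$. Put $I_i=((i-1)/n,i/n]$, and consider the $3n$ blocks

$$I_i\times(0,1],\qquad(0,\tfrac12]\times I_i,\qquad(\tfrac12,1]\times I_i,\qquad i=1,\dots,n.$$

Let $M$ be the largest value of $M_B(K_L)$ over these blocks.

The field $K_L$ vanishes on both axes. Hence moving $\alpha\in I_i$ to the left endpoint of $I_i$, with $r$ fixed, changes $K_L(\alpha,r)$ by at most $M$. The same move in $r$, with $\alpha$ fixed, changes it by at most $2M$. Two numbers less than $1/n$ apart lie in the closures of equal or adjacent intervals, and so are linked by at most three such moves or their reverses. Therefore $w_{1/n}(K_L)\le3M+6M=9M$.

Each block has area at most $1/n$ and width at most $1/2$. Lemma A.2 now gives

$$E\,w_{1/n}(K_L)^4\le9^4\sum_BEM_B(K_L)^4\le Cn\,(n^{-2}+L^{-1}).\qquad\square$$

PROOF OF THEOREM 2.1. Proposition 3.3 and Markov's inequality give (1) for $W_L$. With Proposition 3.2, this yields $W_L\Rightarrow K^*$. By Lemma 2.1, $K_L^*-W_L$ tends to zero uniformly, so $K_L^*\Rightarrow K^*$ as well. □

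**4. Comments.** The rows have to be split because a complete row of $x$ lies on a hyperplane, so its law is singular with respect to that of independent exponentials. The centering is what removes the auxiliary laws $R_l$ from (4). They affect the conditional expectation only through constants, and nothing needs to be known about them.

Proposition 3.1 is not asymptotic, and it also gives information on the test statistics. For example, let $S_L=\sup_{\alpha,r}|K_L^*(\alpha,r)|$ be the Kolmogorov–Smirnov statistic. Apply Lemma A.2 to the left and right halves of the square, and then Proposition 3.1 and Lemma 2.1. This shows that $\sup_LES_L^4<\infty$. Hence the moments of $S_L$ of order less than four converge to those of $\sup_{\alpha,r}|K^*(\alpha,r)|$.

## APPENDIX

LEMMA A.1. *If $1\le k\le2l/3$, the density (2) is at most $5e^{-s}$, that is, five times the density of $k$ independent standard exponential variables.*

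PROOF. Let $g_n(u)=u^{n-1}e^{-u}/(n-1)!$ for $u>0$. The density (2) equals

$$e^{-s}\,\frac{g_{l-k}(l-s)}{g_l(l)}.$$

We use Stirling's bounds $\sqrt{2\pi n}\le n!\,e^nn^{-n}\le e\sqrt n$, valid for $n\ge1$. They give $g_l(l)\ge1/(e\sqrt l)$. They also give $g_n\le n^{-1/2}$: this is clear for $n=1$, and for $n\ge2$ the maximum of $g_n$ is $g_n(n-1)\le\{2\pi(n-1)\}^{-1/2}\le n^{-1/2}$. The ratio above is therefore at most $e\sqrt{l/(l-k)}\le e\sqrt3<5$. □

The second lemma concerns independent observations only. It uses the classical martingale of the uniform empirical process [see Shorack and Wellner (1986)].

LEMMA A.2. *If $B=(a,a']\times(c,c']$ and $\delta=a'-a\le1/2$, then*

$$EM_B(K_L)^4\le C(|B|^2+1/L).$$

PROOF. The variables $u_{lm}=1-\exp(-\eta_{lm})$ are independent and uniform on $[0,1]$. For $0\le s\le\delta$, put

$$Y_l(s)=\frac1{\sqrt{Ll}}\sum_{m=1}^l\{\mathbb 1(a<u_{lm}\le a+s)-s\},\qquad Y=\sum_{Lc<l\le Lc'}Y_l.$$

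The processes $Y_l$ are independent and centered, so $\sup_s|\sum_{Lc<l\le j}Y_l(s)|$ is a submartingale in $j$. Its maximum over $j\le Lc'$ is $M_B(K_L)$. By Doob's inequality,

$$\|M_B(K_L)\|_4\le\tfrac43\,\big\|\sup_s|Y(s)|\big\|_4.$$

For a uniform variable $u$, the process $\{\mathbb 1(a<u\le a+s)-s\}/(1-s)$ is a martingale in $s$. Indeed, it stays equal to $1$ once $u$ has been covered. If $u$ has not been covered at time $s$, it is covered by time $s'>s$ with conditional probability $(s'-s)/(1-s)$, and

$$\frac1{1-s'}\Big(\frac{s'-s}{1-s}-s'\Big)=-\frac s{1-s}.$$

By independence, $Y(s)/(1-s)$ is a right-continuous martingale. A second use of Doob's inequality gives

$$\big\|\sup_s|Y(s)|\big\|_4\le\frac{4}{3(1-\delta)}\|Y(\delta)\|_4\le\tfrac83\|Y(\delta)\|_4.$$

Finally, $Y(\delta)$ is a sum of independent centered terms indexed by $(l,m)$. Their variances add up to at most $\delta(c'-c+1/L)\le|B|+1/L$. Their fourth moments add up to at most $\sum_{l\le L}l\,(Ll)^{-2}\le1/L$. By (5),

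$$EY(\delta)^4\le3(|B|+1/L)^2+1/L\le6|B|^2+7/L.\qquad\square$$
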